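\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ca}{\mathfrak C_\alpha}
\newcommand{\tm}{\widetilde m}
\newcommand{\ep}{\epsilon}
\newcommand{\sas}{S\alpha S}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal Cocycle Growth and Escape of Mass]{Stable Random Fields, Extremal Cocycle Growth and Escape of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

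\begin{abstract}
Athreya, Mj and Roy proved that extremal cocycle growth is non-vanishing for (1) convex cocompact actions on hyperbolic spaces, (2) actions on CAT($-1$) spaces with finite Bowen--Margulis measure and non-arithmetic length spectrum, (3) mapping class groups, at a generic base-point of Teichm\"uller space, and (4) lattices acting on symmetric spaces. They also proved that it vanishes on CAT($-1$) spaces when the Bowen--Margulis measure is infinite, and deduced a dichotomy for maxima of stable random fields. We give a short proof of these theorems. Non-vanishing follows from the existence of a finite flow-invariant measure, with no appeal to mixing or equidistribution, and vanishing is proved without orbit counting. Non-arithmeticity in (2) and genericity in (3) turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
Let a group $G$ act properly discontinuously and isometrically on a proper geodesic space $X$, and let $\mu$ be a Patterson--Sullivan measure on the limit set $\Lambda$. Through Rosi\'nski's representation \cite{Ros95}, the non-singular action on $(\Lambda,\mu)$ generates a stationary symmetric $\alpha$-stable ($\sas$) random field indexed by $G$.

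\begin{qn}
For which pairs $(G,X)$ do the maxima of this field over large balls behave like maxima of independent variables?
\end{qn}

Conservative actions of $\mathbb Z^d$ always give slower growth \cite{Sam04,RS08}. Sarkar and Roy \cite{SR18} discovered that the boundary action of a free group, although conservative, does not. Athreya, Mj and Roy \cite{AMR} isolated the relevant invariant, {\bf extremal cocycle growth} (ECG), and proved two main theorems about it.
\begin{enumerate}
\item[(A)] ECG is non-vanishing, and the maxima are i.i.d.-like, in the four situations of Setup \ref{setup} below. In the CAT($-1$) case the Bowen--Margulis measure is assumed finite and the length spectrum non-arithmetic. In Teichm\"uller space the base-point is assumed generic \cite[Theorem 6.1]{AMR}.
\item[(B)] ECG vanishes in the CAT($-1$) case if the Bowen--Margulis measure is infinite \cite[Theorem 6.3]{AMR}.
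\end{enumerate}
Our purpose is to give a simpler proof of both (Theorems \ref{thm-nv} and \ref{thm-v}). It applies to every length spectrum and every base-point.

The proof of (A) in \cite{AMR} rests on mixing and on three separate theorems about equidistribution of spheres, drawn from \cite{PP14}, from \cite{KM96}, and from \cite{Nev17} combined with cusp estimates in moduli space. These are transferred to the boundary by means of averaging measures and a comparison of the orbit points just inside and just outside a sphere. The proof of (B) rests on Roblin's orbit counting theorem \cite{Rob03}, which is also suggested in \cite[Remark 6.2]{AMR} as a second route to the CAT($-1$) case of (A). We know of no other proofs. The later paper \cite{MRS22} deals with ergodic properties of such fields.

None of these tools is used here. ECG detects only whether a definite proportion of geodesics pass near the orbit shortly before time $n$, so their limiting distribution is irrelevant. If the geodesic flow preserves a probability measure, then a large bounded set holds two thirds of the mass at time $0$ and two thirds at any other given time. One third of the geodesics are therefore in it at both times, and this gives (A). If the invariant measure is infinite, a short Hopf argument shows that all the mass escapes, and this gives (B).

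Several ideas are borrowed. The link between ECG and distance to the orbit is due to \cite[Section 5]{AMR}. The Hopf argument is a shortened form of the mixing proofs of Babillot \cite{Bab02} and Coud\`ene \cite{Cou07,CHT16}. The passage from ECG to maxima, which is sketched in \cite{AMR} and proved in full below, follows Samorodnitsky's one large jump principle \cite{Sam04}.

\subsection{Boundary measures and ECG}

\subsubsection{The four settings}
Fix any $o\in X$ and put $B_n=\{g\in G: d(o,g.o)\le n\}$.

\begin{setup}\label{setup}
Throughout, $(G,X,\Lambda,\mu)$ is one of the following, with $\mu$ based at $o$ and of total mass one.
\begin{enumerate}
\item $X$ is Gromov-hyperbolic, $G$ is non-elementary and convex cocompact, and $\mu$ is a Patterson--Sullivan measure on the limit set $\Lambda$ \cite{Coo93}.
\item $X$ is CAT($-1$), $G$ is non-elementary, and $\mu$ is a Patterson--Sullivan measure on the limit set $\Lambda$ \cite{Rob03}.
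\item $X$ is the Teichm\"uller space of a closed surface $S$ of genus at least two, $G$ is the mapping class group, and $\mu$ is the Thurston conformal measure on $\Lambda=\PMF(S)$ \cite[Section 2.3]{ABEM}. (The torus falls under the next case.)
\item $X=\GG/K$ is a symmetric space of non-compact type, $G$ is a lattice in the semisimple group $\GG$, and $\mu$ is the Patterson--Sullivan measure on the Furstenberg boundary $\Lambda\subset\partial X$ \cite{Alb99}.
\end{enumerate}
\end{setup}

The dimension $v\in(0,\infty)$ of $\mu$ is the critical exponent $\limsup_n \frac1n\log|B_n|$ in Cases 1, 2 and 4. In Case 3 it is $\dim X$. For $\xi\in\Lambda$, the Busemann {\bf height} of $x\in X$ towards $\xi$ is
\[
h_\xi(x)=\limsup_{z\to\xi}\,\big(d(o,z)-d(x,z)\big),
\]
except in Case 3, where it is $h_\xi(x)=\frac12\log(\Ext_\xi(o)/\Ext_\xi(x))$, with $\Ext$ denoting extremal length. The function $h_\xi$ vanishes at $o$ and is $1$-Lipschitz (in Case 3, by Kerckhoff's formula \cite{Ker80}). The defining property of $\mu$, (quasi)conformality, reads
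\begin{equation}\label{eq-qc}
D_g(\xi):=\frac{dg_*\mu}{d\mu}(\xi)\asymp e^{v h_\xi(g.o)},
\end{equation}
where $\asymp$ means equality up to uniformly bounded positive factors.

\subsubsection{Extremal cocycle growth}
\begin{defn}[\cite{AMR}]
Let $V_n=e^{vn}$ and
\[
C_n=\frac1{V_n}\int_\Lambda\max_{g\in B_n}D_g\,d\mu .
\]
ECG is {\bf non-vanishing} if $\liminf_n C_n>0$, and {\bf vanishing} if $C_n\to0$.
\end{defn}

We shall work with the {\bf deficit}
\[
\Delta_n(\xi)=n-\max_{g\in B_n}h_\xi(g.o)\ \ge 0 .
\]
By \eqref{eq-qc},
\begin{equation}\label{eq-def}
C_n\asymp\int_\Lambda e^{-v\Delta_n}\,d\mu .
\end{equation}
In particular $C_n$ is bounded. For example, a free group acting on its Cayley tree has $\Delta_n\equiv0$, since each ray from the identity is at an orbit point at time $n$.

\subsubsection{Outline of the paper}
Section \ref{sec-sas} expresses the maxima of the stable field in terms of $C_n$. Section \ref{sec-meas} recalls the geodesic flows and their invariant measures. Section \ref{sec-esc} shows that mass stays or escapes according as the invariant measure is finite or infinite. Section \ref{sec-def} compares the deficit with distance to the orbit. The main theorems follow in Section \ref{sec-main}.

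\section{Maxima of group-indexed stable fields}\label{sec-sas}
Fix $0<\alpha<2$ and a $\pm1$-valued cocycle $\{c_g\}$ for the action on $\Lambda$. Put $f_g=c_gD_g^{1/\alpha}$. The {\bf associated $\sas$ field} $\{Y_g\}_{g\in G}$ is determined by
\[
\E\exp\Big(i\sum a_gY_g\Big)=\exp\Big(-\int_\Lambda\Big|\sum a_gf_g\Big|^\alpha d\mu\Big)
\]
for all finite real linear combinations. Let $M_n=\max_{g\in B_n}|Y_g|$, and let $Z_\alpha$ have the Fr\'echet law $\Prob(Z_\alpha\le r)=\exp(-r^{-\alpha})$, $r>0$.

\begin{defn}[\cite{AMR}]
The field is {\bf i.i.d.-like} if every subsequence of $V_n^{-1/\alpha}M_n$ has a further subsequence converging in law to $\kappa Z_\alpha$ for some $\kappa>0$.
\end{defn}

We use the LePage series \cite[Section 3.10]{ST94}. Put $\Ca=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$, and let $\rho$ be the symmetric measure on $\R\setminus\{0\}$ with $\rho\{|x|>r\}=\Ca r^{-\alpha}$. Let $(x_j,\xi_j)$ be the points of a Poisson process of intensity $\rho\times\mu$, listed by decreasing $|x_j|$. Then the series
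\begin{equation}\label{eq-lepage}
Y_g=\sum_j x_jf_g(\xi_j),\qquad g\in G,
\end{equation}
converge almost surely and realize the field.

The hypothesis of the next theorem is the analog of \cite[(4.10)]{Sam04}. Lemma \ref{lem-count} will show that it holds throughout Setup \ref{setup}.

\begin{theorem}\label{thm-prob}
Suppose that $|B_n|=o(V_n^2)$. Then there are random variables $W_n$, distributed as $(\Ca C_n)^{1/\alpha}Z_\alpha$, such that
\[
V_n^{-1/\alpha}M_n-W_n\to0\quad\text{in probability.}
\]
Hence $V_n^{-1/\alpha}M_n$ converges in law to $(\Ca c)^{1/\alpha}Z_\alpha$ along any subsequence on which $C_n\to c$. In particular, the field is i.i.d.-like if ECG is non-vanishing, and $V_n^{-1/\alpha}M_n\to0$ in probability if ECG vanishes.
\end{theorem}

\begin{proof}
Write $V=V_n$ and $y_{g,j}=V^{-1/\alpha}x_jf_g(\xi_j)$, and set $W_n=\max_{g\in B_n}\sup_j|y_{g,j}|$. The number of $j$ with $\max_{g\in B_n}|y_{g,j}|>r$ is Poisson with mean
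\[
\Ca r^{-\alpha}V^{-1}\int_\Lambda\max_{g\in B_n}|f_g|^\alpha\,d\mu=\Ca C_nr^{-\alpha},
\]
so $W_n$ has the stated law.

Fix $\ep>0$ and $g\in B_n$. Since $\int|f_g|^\alpha d\mu=1$, the non-zero $y_{g,j}$ form a Poisson process of intensity $\rho/V$. Therefore
\begin{equation}\label{eq-two}
\Prob\big(|y_{g,j}|>\ep\text{ for at least two }j\big)\le(\Ca\ep^{-\alpha})^2\,V^{-2}.
\end{equation}
Let $R_g$ be the sum of those $y_{g,j}$ with $|y_{g,j}|\le\ep$, and put $\theta=\ep^{-1}\log V$. For $|y|\le\ep$, the power series of $\cosh$ gives $\cosh(\theta y)-1\le(y/\ep)^2V$. The exponential formula for Poisson sums, the symmetry of $\rho$, and Fatou's lemma (applied to the partial sums over $|x_j|>r$ as $r\to0$) yield
\[
\E e^{\pm\theta R_g}\le\exp\Big(\frac1V\int_{|y|\le\ep}(\cosh\theta y-1)\,d\rho\Big)\le\exp\Big(\int_{|y|\le\ep}\frac{y^2}{\ep^2}\,d\rho\Big)=:A_\ep<\infty .
\]
By Markov's inequality,
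\begin{equation}\label{eq-small}
\Prob(|R_g|>2\ep)\le2A_\ep V^{-2}.
\end{equation}
Outside the events in \eqref{eq-two} and \eqref{eq-small}, the numbers $V^{-1/\alpha}|Y_g|$ and $\sup_j|y_{g,j}|$ differ by at most $2\ep$. Summing over $g\in B_n$, we obtain
\[
\Prob\big(|V_n^{-1/\alpha}M_n-W_n|>2\ep\big)=O\big(|B_n|V_n^{-2}\big)\to0 .
\]
The remaining assertions follow because $C_n$ is bounded.
\end{proof}

\section{Geodesic flows and invariant measures}\label{sec-meas}
In Cases 2, 3 and 4 there is a locally compact space $UX$ of unit speed geodesics $u:\R\to X$, preserved by $G$ and by the flow $(\Phi^tu)(s)=u(s+t)$. It comes with an equivariant endpoint map $u\mapsto u^+\in\Lambda$ and a non-zero Radon measure $\tm$, invariant under $G$ and $\Phi^t$, such that:
\begin{enumerate}
\item[(F1)] $h_{u^+}(u(t))=h_{u^+}(u(0))+t$ for all $u$ and $t$;
\item[(F2)] $\tm\{u:u^+\in N\}=0$ whenever $\mu(N)=0$.
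\end{enumerate}
The action of $G$ on $UX$ is proper, so $\tm$ induces a flow-invariant Radon measure $m$ on $UM=UX/G$. A set is $m$-null exactly when its preimage is $\tm$-null. We now recall these standard constructions. In Cases 2 and 4, $u^+$ is the forward endpoint of $u$, and (F1) is immediate from the definition of a Busemann function.

\subsection{CAT($-1$) spaces}\label{sec-cat}
See \cite[Chapter 1]{Rob03} for the following facts. The limit set $\Lambda$ has no isolated points and is the support of $\mu$. The Gromov product $\langle\cdot,\cdot\rangle_o:\Lambda^2\to[0,\infty]$ is continuous, and is infinite exactly on the diagonal. Let $UX$ consist of the geodesics with both endpoints $u^\pm$ in $\Lambda$, with the $G$-invariant metric $\int d(u(t),w(t))e^{-|t|}dt$. Put
\[
s^+(u)=h_{u^+}(u(0)),\qquad s^-(u)=-h_{u^-}(u(0))=s^+(u)-2\langle u^-,u^+\rangle_o .
\]
The Hopf coordinates $(u^-,u^+,s^+)$ identify $UX$ with $(\Lambda^2\setminus\text{diagonal})\times\R$, and the flow translates the last coordinate. Two geodesics with the same $(u^+,s^+)$ satisfy $d(\Phi^tu,\Phi^tw)\to0$ as $t\to+\infty$. The same holds for $(u^-,s^-)$ as $t\to-\infty$. The {\bf Bowen--Margulis measure} $m$ is induced by
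\[
d\tm=e^{2v\langle\eta,\xi\rangle_o}\,d\mu(\eta)\,d\mu(\xi)\,ds .
\]
We use only the measure class in this formula, which in particular gives (F2).

\subsection{Symmetric spaces}
Let $K$ be the stabilizer of $o$. By \cite{Alb99}, $\Lambda=K.\xi_0=\GG.\xi_0$ is the orbit of the barycenter $\xi_0$ of a Weyl chamber at infinity, and $\mu$ is its $K$-invariant probability measure. Let $u_0(t)=a_t.o$ be the geodesic towards $\xi_0$, where $\{a_t\}$ is a one-parameter group of transvections. Take $UX=\GG.u_0$, and let $\tm$ be the image of Haar measure under $\gamma\mapsto\gamma.u_0$. The flow lifts to right multiplication by $a_t$, so it preserves $\tm$ because $\GG$ is unimodular. Property (F2) follows by averaging over $K$. The measure $m$ is finite because $G$ is a lattice.

\subsection{Teichm\"uller space}
See \cite[Sections 2.1--2.3]{ABEM} for the following facts. Here $UX$ is the space of unit area quadratic differentials, viewed as Teichm\"uller geodesics. Each $u$ has two measured foliations $\eta^\pm(u)$, which satisfy
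\[
\eta^\pm(\Phi^tu)=e^{\pm t}\eta^\pm(u),\qquad \Ext_{\eta^+(u)}(u(0))=1 .
\]
Let $u^\pm$ be their projective classes. Then $\Ext_{\eta^+(u)}(u(t))=e^{-2t}$, which is (F1). The Masur--Veech measure $\tm$ is absolutely continuous with respect to $d\mu(u^-)\,d\mu(u^+)\,dt$, which gives (F2). The measure $m$ is finite by \cite{Mas82,Vee82}.

\subsection{A crude bound on orbit growth}
\begin{lemma}\label{lem-count}
In all four cases, $|B_n|=o(V_n^2)$.
\end{lemma}

\begin{proof}
In Cases 1, 2 and 4 this holds because $v$ is the critical exponent. In Case 3 it is far weaker than \cite[Theorem 1.2]{ABEM}, and can be seen directly as follows.

Fix simple closed curves $a,b$ that fill $S$. The pair has a finite stabilizer, of order $k$ say. For $g\in B_n$ we have $\Ext_{ga}(o)\le e^{2n}\Ext_a(o)$, and likewise for $b$. So the pairs $(e^{-n}ga,e^{-n}gb)$ lie in a fixed compact set $Q\subset\MF(S)^2$, where $\MF(S)$ includes $0$. Their intersection number $e^{-2n}i(a,b)$ tends to $0$. The Thurston measure $\lambda$ on $\MF(S)$ is the vague limit of $V_n^{-1}\sum_c\delta_{e^{-n}c}$, with $c$ ranging over integral multicurves. Hence, for every $\ep>0$,
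\[
\limsup_n|B_n|V_n^{-2}\le k\,(\lambda\times\lambda)\{(\xi,\eta)\in Q:i(\xi,\eta)\le\ep\}.
\]
Almost every $\xi$ is minimal and uniquely ergodic \cite{Mas82}, and then $i(\xi,\eta)=0$ only for multiples $\eta$ of $\xi$. So the right side tends to $0$ with $\ep$.
\end{proof}

\section{Escape of mass}\label{sec-esc}

\subsection{Finite invariant measure}
\begin{prop}\label{prop-fin}
If $m(UM)<\infty$, there exist a probability measure $\nu\ll\tm$ on $UX$ and $R>0$ such that, for every $t$,
\[
\nu\{u: d(u(0),o)\le R\ \text{ and }\ d(u(t),G.o)\le R\}\ge\tfrac13 .
\]
\end{prop}

\begin{proof}
Normalize $m$ to have mass one, and let $\nu$ be its image under a Borel section of $UX\to UM$. Then $\nu\ll\tm$, since $G$ is countable and preserves $\tm$. Choose $R$ so that $d(u(0),o)\le R$ with $\nu$-probability at least $\frac23$. The function $d(u(0),G.o)$ descends to $UM$ and $m$ is flow-invariant, so the law of $d(u(t),G.o)$ under $\nu$ does not depend on $t$. Thus $d(u(t),G.o)\le R$ also has probability at least $\frac23$.
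\end{proof}

\subsection{Infinite invariant measure}
The next proposition amounts to decay of correlations in infinite measure, for which see \cite{Bab02} and \cite[Chapter 3]{Rob03}. We give a complete proof, which needs neither ergodicity nor any information on the length spectrum. Step 1 is a form of Babillot's cross-ratio argument, and Step 2 follows Coud\`ene \cite{Cou07,CHT16}. The use of a normal limit operator is familiar from proofs of the Howe--Moore theorem.

\begin{prop}\label{prop-inf}
In Case 2, suppose that $m(UM)=\infty$. Then for every probability measure $\nu\ll\tm$, we have $d(u(t),G.o)\to\infty$ in $\nu$-probability as $t\to\infty$.
\end{prop}

\begin{proof}
We regard functions on $UM$ as $G$-invariant functions on $UX$. Let $H^\pm$ consist of the elements of the real space $L^2(m)$ that agree almost everywhere with a Borel function of $(u^\pm,s^\pm)$. These subspaces are closed, as one sees by taking the upper limit of an almost everywhere convergent subsequence.

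\smallskip
\noindent{\bf Step 1: $H^+\cap H^-=0$.}
If $F\in H^+\cap H^-$, then in Hopf coordinates we can write
\[
F(\eta,\xi,s)=F^+_\xi(s)=F^-_\eta\big(s-2\langle\eta,\xi\rangle_o\big)\quad\text{almost everywhere.}
\]
By Fubini's theorem there is a conull set $\Lambda_0\subset\Lambda$ such that, for each $\xi\in\Lambda_0$, this holds for almost every $\eta\ne\xi$ and almost every $s$. Fix $\xi'\in\Lambda_0$. For any other $\xi\in\Lambda_0$ and almost every $\eta\notin\{\xi,\xi'\}$, we get
\[
F^+_\xi(s)=F^+_{\xi'}(s-\tau(\eta))\ \text{ for a.e. }s,\qquad\text{where }\tau(\eta)=2\langle\eta,\xi\rangle_o-2\langle\eta,\xi'\rangle_o .
\]
The shift $\tau$ is positive on a punctured neighborhood of $\xi$ and negative on a punctured neighborhood of $\xi'$. Both have positive $\mu$-measure. So $F_\xi^+$ is a translate of $F^+_{\xi'}$ by two different amounts, and $F^+_{\xi'}$ has a period $L>0$. As every $F^+_\xi$ with $\xi\in\Lambda_0$ is a translate of this one periodic function,
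\[
u\longmapsto\int_0^LF(\Phi^tu)^2\,dt
\]
is almost everywhere constant. Its integral over $UM$ is $L\|F\|^2<\infty$. Since $m(UM)=\infty$, the constant is $0$, and so $F=0$.

\smallskip
\noindent{\bf Step 2: The operators $T_tf=f\circ\Phi^t$ tend weakly to $0$ as $t\to\infty$.}
By weak compactness it is enough to show that $P=0$ whenever $t_i\to\infty$ and $T_{t_i}\to P$ in the weak operator topology.

Let $f\in C_c(UM)$. By Mazur's lemma, there are convex combinations $f_k$ of $\{T_{t_i}f:i\ge k\}$ converging to $Pf$ in $L^2$ and almost everywhere. If $u$ and $w$ have the same $(u^+,s^+)$, then $f(\Phi^tu)-f(\Phi^tw)\to0$ by uniform continuity, and so $f_k(u)-f_k(w)\to0$. Thus $Pf=\limsup_kf_k$ lies in $H^+$. By density, the range of $P$ is contained in $H^+$. Reversing time, the range of $P^*=\lim T_{-t_i}$ is contained in $H^-$.

Now $P$ commutes with every $T_t$, and hence with the weak limit $P^*$. So $P^*P=PP^*$ has range in $H^+\cap H^-=0$. Therefore $P=0$.

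\smallskip
\noindent{\bf Step 3: Conclusion.}
For $R>0$ the set $E=\{d(u(0),G.o)\le R\}\subset UM$ is compact, so $1_E\in L^2(m)$. The projection of $\nu$ to $UM$ has a density $\psi\in L^1(m)$, and
\[
\nu\{d(u(t),G.o)\le R\}=\int\psi\cdot T_t1_E\,dm .
\]
This tends to $0$ by Step 2, since $\psi$ is the $L^1$-limit of the $L^2$ functions $\min(\psi,k)$.
\end{proof}

\section{The deficit and distance to the orbit}\label{sec-def}
In the first lemma we stop the geodesic shortly before time $n$. Any nearby orbit point then lies inside the ball of radius $n$, so there is no need to compare inner and outer shells as in \cite[Lemma 5.6]{AMR}.

\begin{lemma}\label{lem-low}
Let $\xi\in\Lambda$, and let $u$ be a geodesic ray with $h_\xi(u(t))=h_\xi(u(0))+t$ for $t\ge0$. Suppose that $n\ge2R$, $d(u(0),o)\le R$ and $d(u(n-2R),G.o)\le R$. Then $\Delta_n(\xi)\le4R$.
\end{lemma}

\begin{proof}
Choose $g$ with $d(u(n-2R),g.o)\le R$. The triangle inequality gives $g\in B_n$. Since $h_\xi$ is $1$-Lipschitz and vanishes at $o$,
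\[
h_\xi(g.o)\ge h_\xi(u(0))+(n-2R)-R\ge n-4R.\qedhere
\]
\end{proof}

The second lemma is one half of \cite[Corollary 5.12]{AMR}, with a direct proof.

\begin{lemma}\label{lem-up}
In Case 2 there is a constant $\delta$ such that, for all $u\in UX$ and all $n$,
\[
d(u(n),G.o)\le\Delta_n(u^+)+d(u(0),o)+2\delta .
\]
\end{lemma}

\begin{proof}
Let $\delta$ be a hyperbolicity constant of $X$, and let $\gamma$ be the ray from $o$ to $u^+$. Take $x=\gamma(n)$, $z=\gamma(T)$ with $T\ge n$, and $y=g.o$ with $g\in B_n$. The four-point condition says that
\[
d(x,y)+T\le\max\{(T-n)+d(o,y),\ n+d(y,z)\}+2\delta .
\]
The first entry of the maximum is at most $T$ and the second is at least $T$. So $d(x,y)\le n-(T-d(y,z))+2\delta$. Letting $T\to\infty$ and minimizing over $g\in B_n$ gives $d(\gamma(n),G.o)\le\Delta_n(u^+)+2\delta$. Finally $d(u(n),\gamma(n))\le d(u(0),o)$, because the distance between asymptotic rays is convex and bounded.
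\end{proof}

\section{The main theorems}\label{sec-main}

\subsection{Non-vanishing ECG}
\begin{theorem}\label{thm-nv}
With the conventions of Setup \ref{setup}, and for every base-point $o\in X$, ECG is non-vanishing for:
\begin{enumerate}
\item convex cocompact actions on proper Gromov-hyperbolic spaces;
\item actions on proper CAT($-1$) spaces with finite Bowen--Margulis measure;
\item the action of the mapping class group on Teichm\"uller space;
\item actions of lattices on symmetric spaces of non-compact type.
\end{enumerate}
In each case the associated $\sas$ field is i.i.d.-like, for every $\alpha\in(0,2)$ and every cocycle $\{c_g\}$.
\end{theorem}

\begin{proof}
By \eqref{eq-def}, ECG is non-vanishing as soon as there are $R,c>0$ such that
\[
\mu\{\Delta_n\le4R\}\ge c\qquad\text{for all }n\ge2R .
\]

\noindent{\bf Item 1:} By convex cocompactness, there is $R$ such that every ray $u$ from $o$ to a point $\xi\in\Lambda$ stays within $R$ of $G.o$. Such a ray has $h_\xi(u(t))=t$. By Lemma \ref{lem-low}, $\Delta_n\le4R$ on all of $\Lambda$.

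\smallskip
\noindent{\bf Items 2, 3, 4:} Here $m$ is finite. Take $\nu$ and $R$ from Proposition \ref{prop-fin}, and let $\nu^+$ be the law of $u^+$ under $\nu$. The proposition with $t=n-2R$, together with (F1) and Lemma \ref{lem-low}, gives $\nu^+\{\Delta_n\le4R\}\ge\frac13$. By (F2), $\nu^+\ll\mu$. Hence there is $c>0$ such that every set of $\nu^+$-measure at least $\frac13$ has $\mu$-measure at least $c$.

\smallskip
The assertion about the field follows from Lemma \ref{lem-count} and Theorem \ref{thm-prob}.
\end{proof}

\subsection{Vanishing ECG}
\begin{theorem}\label{thm-v}
Let $G$ act on a proper CAT($-1$) space as in Setup \ref{setup}, with infinite Bowen--Margulis measure. Then ECG vanishes, and $V_n^{-1/\alpha}M_n\to0$ in probability.
\end{theorem}

\begin{proof}
Define a random geodesic in Hopf coordinates as follows. Choose $u^+$ according to $\mu$, then $u^-$ according to $\mu$ conditioned on $\Lambda\setminus\{u^+\}$, and then $s^+$ uniformly in $[0,1]$. Its law $\nu$ satisfies $\nu\ll\tm$. By Proposition \ref{prop-inf} and Lemma \ref{lem-up}, $\Delta_n(u^+)\to\infty$ in probability. Since $u^+$ has law $\mu$, bounded convergence in \eqref{eq-def} gives $C_n\to0$. Lemma \ref{lem-count} and Theorem \ref{thm-prob} give the last assertion.
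\end{proof}

\medskip
\noindent{\bf Concluding Remarks:}

\smallskip
\noindent(1) The fifth concluding remark of \cite{AMR} suggests looking for an axiomatic condition for non-vanishing ECG. The proof of Items 2--4 supplies one. Given \eqref{eq-qc} for $1$-Lipschitz heights vanishing at $o$, it is enough to have a flow satisfying (F1) and (F2) with $m$ finite. Curvature plays no role.

\smallskip
\noindent(2) Bounding a maximum by a sum gives $C_n\le|B_n|/V_n$. A reader who grants Roblin's estimate $|B_n|=o(V_n)$ for infinite Bowen--Margulis measure \cite[Chapter 4]{Rob03}, as is done in \cite{AMR}, thus obtains vanishing of ECG in one line. Proposition \ref{prop-inf} and Lemma \ref{lem-up} serve only to make the proof independent of that theorem.

\smallskip
\noindent(3) We have not revisited the supplementary results of \cite[Section 6.3]{AMR} on subgroups of infinite index in hyperbolic groups. The Hopf argument above needs asymptotic geodesics to converge to each other, which can fail in a Cayley graph.

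\end{document}
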